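\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\hypersetup{hidelinks,pdftitle={Optimal tests for universal Baireness in ZF}}
\setlist{nosep,leftmargin=2.4em}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\omega^\omega}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\ACWO}{\mathrm{AC}_{\mathrm{WO}}}

\begin{document}
\begin{center}
{\Large Optimal tests for universal Baireness in ZF\par}
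\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Guo proved in ZF that a set of reals has absolutely complementing trees for all forcings once its continuous preimages have the Baire property in all spaces with a regular open base. We determine how far the class of test spaces can be reduced. Compact Hausdorff spaces, mapped into a compactification of the reals, are enough. So are the spaces $\Pow(\kappa)\times\kappa^\omega$. The spaces $\kappa^\omega$, which suffice in ZFC, are not enough, even with dependent choice of a prescribed length and choice for all well-ordered families. For one forcing $\mathbb P$ it suffices to test sums of spaces $\alpha^\omega$ with $\alpha$ below the Hartogs ordinal of $\Pow(\Pow(\omega\times\mathbb P))$, and consistently no smaller cardinal bound works. The tree representation extends to subsets of $Z^\omega$ for an arbitrary set $Z$.
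\end{abstract}

\section{Introduction}

Our base theory is ZF. Cardinals are initial ordinals, and forcings are nonempty sets. The Hartogs ordinal $h(Y)$ is the least ordinal with no injection into $Y$. A \emph{Baire decomposition} of a subset $B$ of a space consists of an open set $U$ and a sequence of closed nowhere dense sets $F_n$ with $B\mathbin\triangle U\subseteq\bigcup_nF_n$. Having such a decomposition is the Baire property. We say that $A\subseteq\R$ is \emph{Baire on} a space $X$ if $f^{-1}[A]$ has the Baire property for every continuous $f:X\to\R$.

If $T$ is a tree on $\omega\times\theta$, with $\theta$ an ordinal, then $p[T]$ denotes the projection of its set of branches $[T]$ to $\R$. Sets of this form are \emph{Suslin}. As in \cite{LSW}, a set $A$ is \emph{$\mathbb P$-Baire} if there are such trees $T^+,T^-$ with
\[
p[T^+]=A,\qquad p[T^-]=\R\setminus A,\qquad \Vdash_{\mathbb P}p[\check T^+]=\R\setminus p[\check T^-],
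\]
and it is \emph{universally Baire} if it is $\mathbb P$-Baire for every $\mathbb P$. Put
\[
\eta(\mathbb P)=h\bigl(\Pow(\Pow(\omega\times\mathbb P))\bigr).
\]
In the next statement $\omega+1$ is a convergent sequence with its limit, while $\alpha$, $\kappa$ and $\Pow(\kappa)$ are discrete.

\begin{theorem}\label{thm:main}
For every $A\subseteq\R$, the conditions below are equivalent in ZF.
\begin{enumerate}[label=(\roman*)]
\item $A$ is universally Baire.
\item $A$ is $\Col(\omega,\kappa)$-Baire for every infinite cardinal $\kappa$.
\item $A$ is Baire on every topological space.
\item $f^{-1}[A]$ has the Baire property whenever $K$ is compact Hausdorff and $f:K\to(\omega+1)^\omega$ is continuous.
\item $A$ is Baire on $\Pow(\kappa)\times\kappa^\omega$ for every infinite cardinal $\kappa$.
\end{enumerate}
For $A\subseteq2^\omega$, maps into $2^\omega$ suffice in (iv). Moreover, for each forcing $\mathbb P$, a set which is Baire on every topological sum of spaces $\alpha^\omega$ with $\alpha<\eta(\mathbb P)$ is $\mathbb P$-Baire.
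\end{theorem}

In ZFC, Feng, Magidor, and Woodin showed that being Baire on $\kappa^\omega$ is equivalent to being $\Col(\omega,\kappa)$-Baire \cite[Theorem 2.1]{FMW}. One would therefore like to remove the factor $\Pow(\kappa)$ from (v), and to lower the bound $\eta(\mathbb P)$. Neither is possible. Write $\ACWO$ for the assertion that every well-ordered family of nonempty sets has a choice function. A $\pi$-base is a family of nonempty open sets such that every nonempty open set contains one of them.

\begin{theorem}\label{thm:wo}
Let $\kappa$ be an infinite cardinal of $L$. There is a symmetric extension of $L$, with the same cardinals, which satisfies $\mathrm{ZF}+\DC_\kappa+\ACWO$ and the following statement. Some $A\subseteq2^\omega$ is Baire on every space with a well-orderable $\pi$-base, in particular on $\lambda^\omega$ for every cardinal $\lambda$, but $A$ is not Suslin.
\end{theorem}

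\begin{theorem}\label{thm:sharp}
Let $\kappa$ be an infinite cardinal of $L$. Some generic extension of $L$ has an inner model of $\mathrm{ZF}+\DC_\kappa$, with the same cardinals as $L$ up to $\kappa^+$, in which the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\eta(\mathbb P)=\kappa^{++}$ for every forcing $\mathbb P$ of size at most $\kappa$.
\item Some $A\subseteq2^\omega$ is Baire on every topological sum of spaces $\alpha^\omega$ with $\alpha<\kappa^+$, but $\R\setminus A$ is not Suslin. Hence $A$ is $\mathbb P$-Baire for no $\mathbb P$.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Guo \cite{Guo}, who answered a question of Larson, Sargsyan, and Wilson \cite{LSW}. Guo showed in ZF that a set is universally Baire if it is Baire on all spaces with a regular open base, or just on all completely ultrametrizable spaces. Both statements are contained in (v)$\Rightarrow$(i). The implication (i)$\Rightarrow$(iii) is essentially \cite[Lemma 2.4]{LSW}. The reduction to collapses of ordinals is noted in \cite[Remark 2.3]{LSW} under choice and for the models of that paper. Elekes and P\'alfy list nine classes of test spaces that are equivalent in ZFC \cite[Claim 4.4]{EP}. Corollary~\ref{cor:classes} shows that seven of them characterize universal Baireness in ZF, and Theorem~\ref{thm:wo} shows that the other two do not. They also show that for a noncompact target, compact tests can be too weak even in $\mathrm{ZFC}+\mathrm{CH}$ \cite[Theorem 4.1]{EP}. This is the reason for the target in (iv).

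We take from \cite{Guo} the coding of all names in one complete Boolean algebra, the use of a single Baire decomposition on a topological sum, and the idea of examining the remainder of a supremum. In place of Guo's transfinite recursion we use the ordinal definable elements of the algebra, as in Vop\v enka's theorem on $\mathrm{HOD}$ \cite[Chapter 15]{Jech}.

\paragraph{Why is a sum needed?}
Given a parameter $\Omega$, the Boolean values definable from $\Omega$ and ordinals determine one map $\alpha^\omega\to\R$. A Baire decomposition for this map yields the trees, provided that the decomposition is itself ordinal definable from $\Omega$. Choosing the decomposition afterwards would enlarge the parameter and change the map. The sum of all candidate maps removes this circularity, since we may let $\Omega$ be a decomposition on the whole sum. In the model of Theorem~\ref{thm:wo} the circularity cannot be removed. Every map on $\lambda^\omega$ has a decomposition, but it is found by passing to a larger support.

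\section{Test spaces and their compactifications}

In this section and the next, $Z$ is a nonempty discrete set. Only $Z=\omega$ is needed before Section~6. A \emph{$\mathbb P$-covering pair} for $A\subseteq Z^\omega$ is a pair of trees on some $Z\times\theta$ such that
\[
p[T^+]\subseteq A,\qquad p[T^-]\subseteq Z^\omega\setminus A,\qquad \Vdash_{\mathbb P}p[\check T^+]\cup p[\check T^-]=\check Z^\omega .
\]
The statement $x\in p[T]$ says that a tree $T_x$ on ordinals is ill-founded, so it is absolute between transitive models of ZF containing $x$ and $T$. The two inclusions are therefore equalities. If $Z$ is well-orderable or DC holds, the tree of triples $(u,s,s')$ with $(u,s)\in T^+$ and $(u,s')\in T^-$ has a rank function, because it has no branch. The projections then stay disjoint in every extension. In particular, $A\subseteq\R$ is $\mathbb P$-Baire exactly when it has a $\mathbb P$-covering pair.

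The sets with the Baire property are closed under finite Boolean operations. Let $\rho:(\omega+1)^\omega\to2^\omega$ be the retraction $\rho(x)(n)=\min(x(n),1)$. For $A\subseteq2^\omega$ and continuous $f$ we have
\begin{equation}\label{eq:retract}
f^{-1}[A]=f^{-1}[2^\omega]\cap(\rho\circ f)^{-1}[A],
\end{equation}
and $f^{-1}[2^\omega]$ is closed. So a subset of $2^\omega$ need only be tested against maps into $2^\omega$.

The first lemma is the leftmost-branch argument of \cite[Lemma 2.4]{LSW}. We include it because we make no assumption on the space or on $Z$.

\begin{lemma}[From trees to decompositions]\label{lem:down}
Let $X$ be a nonempty space and let $f:X\to Z^\omega$ be continuous. If $A\subseteq Z^\omega$ has an $\RO(X)$-covering pair, then $f^{-1}[A]$ has the Baire property.
\end{lemma}
\begin{proof}
Let $\dot x$ be the name for which $\|\dot x(n)=z\|$ is the clopen set $\{y:f(y)(n)=z\}$. In the extension let $\dot\varepsilon$ be $+$ if $\dot x\in p[T^+]$ and $-$ otherwise, and let $\dot w$ be the leftmost branch of $T^{\dot\varepsilon}_{\dot x}$. Put
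\[
W^\varepsilon_s=\|\dot\varepsilon=\varepsilon\text{ and }s\subseteq\dot w\|,\qquad O_n=\bigcup\{W^\varepsilon_s:\varepsilon\in\{+,-\},\ s\in\theta^n\}.
\]
The sets in this union have join $1$, so $O_n$ is dense and open.

Let $y\in\bigcap_nO_n$. Meets in $\RO(X)$ are intersections, so contradictory statements have disjoint values. Hence the pairs $(\varepsilon,s)$ with $y\in W_s^\varepsilon$ determine one sign $\varepsilon$ and one $w\in\theta^\omega$. For each $n$ the condition $W^\varepsilon_{w\res n}\cap\|f(y)\res n\subseteq\dot x\|$ contains $y$ and forces $(f(y)\res n,w\res n)\in T^\varepsilon$. Thus $f(y)\in p[T^\varepsilon]$. It follows that $f^{-1}[A]$ agrees with the open set $W^+_\varnothing$ on $\bigcap_nO_n$.
\end{proof}

For a discrete set $J$, let $J_\infty=J\cup\{\infty\}$, where the neighborhoods of $\infty$ are cofinite. This is a compact Hausdorff space, and we identify $\omega_\infty$ with $\omega+1$.

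\begin{lemma}[Compactification without choice]\label{lem:compact}
Let $J$ be a set, $\kappa$ an ordinal, and $X=J\times\kappa^\omega$. Then $J_\infty\times(\kappa_\infty)^\omega$ is compact. Every continuous $f:X\to\R$ extends to a continuous $\bar f:K\to(\omega+1)^\omega$, where $K$ is a compact Hausdorff space in which $X$ is dense.
\end{lemma}
\begin{proof}
The tube lemma requires only finitely many choices, so finite products of compact spaces are compact. We recall why $Y^\omega$ is compact when $Y$ is compact and well-ordered. Fix an open cover. Call $s\in Y^k$ \emph{covered} if it has a neighborhood $B\subseteq Y^k$ such that finitely many members of the cover suffice for $\{y:y\res k\in B\}$. If every $s\cat a$ is covered, then so is $s$, by compactness of $Y$. If the empty sequence were not covered, we could keep appending the least $a$ that leaves the sequence uncovered. The resulting point would lie in no member of the cover.

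This proves the first assertion, and also shows that $J_\infty\times(\kappa_\infty)^\omega\times(\omega+1)^\omega$ is compact Hausdorff. Identify $X$ with the graph of $f$ in this product. Let $K$ be its closure and $\bar f$ the last projection.
\end{proof}

We now define the test spaces. For an ordinal $\alpha>0$ and a function $\varphi:\alpha^{<\omega}\to\omega$, define $e_\varphi:\alpha^\omega\to\R$ by $e_\varphi(w)(n)=\varphi(w\res(n+1))$. For a set $\Lambda$ of nonzero ordinals put
\[
X_\Lambda=\coprod_{\alpha\in\Lambda,\ \varphi:\alpha^{<\omega}\to\omega}\alpha^\omega,
\]
and let $e_\Lambda:X_\Lambda\to\R$ be the continuous map which equals $e_\varphi$ on the summand $(\alpha,\varphi)$.

\section{Definable remainders and the trees}

\subsection{The algebra of all codes}

Fix a forcing $\mathbb P$ and let $\mathbb B=\RO(\mathbb P)$. Generic filters are regarded as ultrafilters on $\mathbb B$. Following \cite{Guo}, let $I$ be the set of matrices $i\in\mathbb B^{\omega\times Z}$ whose rows are partitions of unity, with zero entries allowed. A generic $G$ evaluates $i$ to the sequence $i_G\in Z^\omega$ satisfying $i_{n,i_G(n)}\in G$ for all $n$.

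Every $x\in Z^\omega$ in $V[G]$ has this form. To see this, take a name $\sigma$ for $x$ and let $b=\|\sigma\in\check Z^\omega\|$. Use the entries $b\wedge\|\sigma(n)=z\|$, and join $\neg b$ to the entries of one fixed column.

Let $D$ be the complete Boolean algebra $\mathbb B^I$. For $u\in Z^{<\omega}$ define $d_u\in D$ by
\[
d_u(i)=\bigwedge_{n<|u|}i_{n,u(n)}.
\]
Then $d_\varnothing=1$ and $d_u=\bigvee_{z\in Z}d_{u\cat z}$.

\subsection{Schemes}

Write $\OD(\Omega)$ for the class of sets definable from ordinals and the single parameter $\Omega$. In ZF this class has a well-order that is definable uniformly in $\Omega$. Assume that $\mathbb P$ and $Z$ are in $\OD(\Omega)$. An \emph{$\Omega$-scheme} is a nonempty tree $S$ on some $Z\times\alpha$ together with a map $t\mapsto a_t$ from $S$ into $D\setminus\{0\}$, both in $\OD(\Omega)$, such that:
\begin{enumerate}[label=(S\arabic*)]
\item $a_\varnothing=1$, $a_{t'}\le a_t$ whenever $t\subseteq t'$, and $a_{(u,s)}\le d_u$;
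\item if $t=(u,s)\in S$, $0<b\le a_t$, and $b\in\OD(\Omega,u)$, then $a_{t'}\le b$ for some proper extension $t'\in S$ of $t$.
\end{enumerate}

\begin{lemma}[Trees from a scheme]\label{lem:scheme}
Let $A\subseteq Z^\omega$ and let $(S,a)$ be an $\Omega$-scheme. Suppose that $\{(x,w)\in[S]:x\in A\}$ has a Baire decomposition in the space $[S]$ which belongs to $\OD(\Omega)$. Then $A$ has a $\mathbb P$-covering pair.
\end{lemma}
\begin{proof}
Let $U,(F_n)$ be the decomposition. Put $U_+=U$ and $U_-=[S]\setminus\cl U$. Write $[t]$ for the set of branches of $S$ through $t$, and set
\[
E_n^\varepsilon=\{t\in S:[t]\subseteq U_\varepsilon\setminus F_n\},\qquad E_n=E_n^+\cup E_n^-.
\]
Every $t\in S$ has an extension in $E_n$. If $[t]$ is empty, $t$ itself will do. Otherwise $[t]$ meets the dense open set $(U_+\cup U_-)\setminus F_n$, and we take a long initial segment of a point of the intersection.

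We claim that for all $t\in S$ and $n<\omega$,
\begin{equation}\label{eq:join}
a_t=\bigvee\{a_{t'}:t\subsetneq t'\in E_n\}.
\end{equation}
Write $t=(u,s)$, and let $b$ be $a_t$ minus the right side. As $s$ is a finite sequence of ordinals, $b\in\OD(\Omega,u)$. If $b>0$, apply (S2) and then extend into $E_n$. This gives a nonzero term of the join lying below $b$, which is absurd.

Let $T^\varepsilon$ consist of the triples $(u,s,k)\in Z^m\times\alpha^m\times\omega^m$, for $m<\omega$, such that $(u,s)\in S$ and
\[
(u,s)\res k(n)\in E_n^\varepsilon\quad\text{whenever }n<m\text{ and }k(n)\le m.
\]
After coding $\alpha\times\omega$ by an ordinal $\theta$, this is a tree on $Z\times\theta$. If $(x,w,k)$ is a branch in $V$, then $(x,w)\in U_\varepsilon\setminus\bigcup_nF_n$. Hence $p[T^+]\subseteq A$ and $p[T^-]\subseteq Z^\omega\setminus A$.

Now let $x=i_G$ belong to a generic extension, and put $S_G=\{t\in S:a_t(i)\in G\}$. The empty node is in $S_G$. Evaluate \eqref{eq:join} at $i$. A generic ultrafilter containing the join of a ground-model family contains a member of that family. So every node of $S_G$ has a proper extension in $S_G\cap E_n$. By (S1), a node $(u,s)\in S_G$ satisfies $u\subseteq x$, and is therefore determined by $s$. Thus $S_G$ is well-orderable in $V[G]$. Taking least extensions gives $t_0\subsetneq t_1\subsetneq\cdots$ with $t_n\in S_G\cap E_n$.

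Fix $\varepsilon$ with $t_0\in E_0^\varepsilon$. For each $n$ we have $[t_n]\subseteq[t_0]\subseteq U_\varepsilon$ in $V$, so $t_n\in E_n^\varepsilon$. If $(x,w)=\bigcup_nt_n$ and $k(n)=|t_n|$, then $(x,w,k)$ is a branch of $T^\varepsilon$.
\end{proof}

\begin{lemma}[One definable summand]\label{lem:summand}
Let $\Lambda$ be a set of nonzero ordinals such that every ordinal below $\eta(\mathbb P)$ is at most some member of $\Lambda$. If $A\subseteq\R$ and $e_\Lambda^{-1}[A]$ has the Baire property, then $A$ is $\mathbb P$-Baire.
\end{lemma}
\begin{proof}
Here $Z=\omega$. A member of $I$ is coded by a subset of $\omega\times\omega\times\mathbb P$, so $I\times\mathbb P$ injects into $\Pow(\omega\times\mathbb P)$. A member of $D$ is coded by a subset of $I\times\mathbb P$. Hence $h(D)\le\eta(\mathbb P)$.

Fix a Baire decomposition $U,(F_n)$ of $e_\Lambda^{-1}[A]$ and let $\Omega=(\mathbb P,\Lambda,U,(F_n)_{n<\omega})$. List $D\cap\OD(\Omega)$ in its canonical order as $(c_\xi)_{\xi<\gamma}$. Then $\gamma<h(D)$. Let $\alpha$ be the least member of $\Lambda$ with $\gamma\le\alpha$, and put $c_\xi=1$ for $\gamma\le\xi<\alpha$.

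For $s\in\alpha^{<\omega}$ we define $u_s\in\omega^{|s|}$, an element $0<a_s\le d_{u_s}$, and $\varphi(s)<\omega$. Start with $a_\varnothing=1$ and $\varphi(\varnothing)=0$. Given $s$ and $\xi<\alpha$, let $b=a_s\wedge c_\xi$ if this is nonzero, and let $b=a_s$ otherwise. Let $m$ be least with $b\wedge d_{u_s\cat m}>0$, and put
\[
\varphi(s\cat\xi)=m,\qquad u_{s\cat\xi}=u_s\cat m,\qquad a_{s\cat\xi}=b\wedge d_{u_s\cat m}.
\]
The tree $S=\{(u_s,s):s\in\alpha^{<\omega}\}$, with the labels $a_s$, is in $\OD(\Omega)$ and satisfies (S1). It satisfies (S2) because $\OD(\Omega,u)=\OD(\Omega)$ for $u\in\omega^{<\omega}$, so the element $b$ in (S2) is one of the $c_\xi$.

The space $[S]$ is the graph of $e_\varphi$. It is therefore canonically homeomorphic to the clopen summand $(\alpha,\varphi)$ of $X_\Lambda$. Since $\varphi\in\OD(\Omega)$, the restriction of $U,(F_n)$ to this summand is in $\OD(\Omega)$. Now apply Lemma~\ref{lem:scheme}.
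\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion is Lemma~\ref{lem:summand} for $\Lambda=\eta(\mathbb P)\setminus\{0\}$. The assertion about $2^\omega$ follows from \eqref{eq:retract}.

For (v)$\Rightarrow$(i), fix $\mathbb P$ and let $\kappa=\eta(\mathbb P)$. Functions $\kappa^{<\omega}\to\omega$ are coded by subsets of $\kappa$, so $X_{\{\kappa\}}$ is a clopen subspace of $\Pow(\kappa)\times\kappa^\omega$. Extend $e_{\{\kappa\}}$ by a constant, apply (v), and use Lemma~\ref{lem:summand}.

The implication (i)$\Rightarrow$(ii) is trivial, and (i)$\Rightarrow$(iii) is Lemma~\ref{lem:down}. The same lemma gives (ii)$\Rightarrow$(v). Indeed, the cylinders are dense in $\RO(\Pow(\kappa)\times\kappa^\omega)$, so every extension by this algebra is an extension by $\Col(\omega,\kappa)$.

For (iii)$\Rightarrow$(iv), let $K_0=f^{-1}[\R]$. Its complement is the union of the closed sets $C_n=\{y:f(y)(n)=\omega\}$. This union differs from $\bigcup_n\intt C_n$ only within the boundaries of the $C_n$, so $K_0$ has the Baire property. By (iii), $f^{-1}[A]$ has a Baire decomposition in $K_0$. Nowhere dense subsets of $K_0$ are nowhere dense in $K$. Hence, modulo a meager subset of $K$, the set $f^{-1}[A]$ is the intersection of $K_0$ with an open set.

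For (iv)$\Rightarrow$(v), extend a given map $f$ to $\bar f$ by Lemma~\ref{lem:compact}. The trace of a nowhere dense set on a dense subspace is nowhere dense in that subspace. So a decomposition of $\bar f^{-1}[A]$ restricts to one of $f^{-1}[A]$.
\end{proof}

\section{The failure of well-orderable tests}

\subsection{Two sufficient conditions}

For $S\subseteq2^{<\omega}$ let $H(S)$ be the set of reals having infinitely many initial segments in $S$. It is the intersection of a sequence of open subsets of $2^\omega$.

\begin{lemma}[Small neighborhoods of well-orderable sets]\label{lem:small}
Let $A\subseteq2^\omega$. Suppose that every well-orderable subset of $2^\omega$ is contained in some $H(S)$ for which $A\cap H(S)$ is universally Baire. Then $A$ is Baire on every space with a well-orderable $\pi$-base.
\end{lemma}
\begin{proof}
Let $X$ be such a space and let $f:X\to2^\omega$ be continuous. For each $B$ in the $\pi$-base, let $x_B$ be the lexicographically least point of $\cl f[B]$. Apply the hypothesis to the set of these points. An open set containing $x_B$ meets $f[B]$. So every open superset of $H(S)$ has a dense preimage, and $f^{-1}[H(S)]$ is comeager. Thus $f^{-1}[A]$ differs by a meager set from $f^{-1}[A\cap H(S)]$, to which Lemma~\ref{lem:down} applies.
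\end{proof}

The next lemma supplies universally Baire sets of any prescribed size. Its use of an ultrapower is in the spirit of the work of Frankiewicz and Kunen on partitions into meager sets \cite{FK}. We need Kunen's theorem that, in ZFC, a nontrivial elementary embedding $L\to L$ yields $0^\#$ \cite[Chapter 18]{Jech}.

\begin{lemma}[Coding the constructible subsets]\label{lem:Q}
Assume that $0^\#$ exists in no set-generic extension. Let $E\in L$ be a set of ordinals. Suppose that the points $c_i\in2^\omega$, for $i\in E$, and the sets $S_J\subseteq2^{<\omega}$, for $J\in\Pow(E)\cap L$, satisfy
\[
c_i\in H(S_J)\quad\Longleftrightarrow\quad i\in J.
\]
Then $Y=\{c_i:i\in E\}$ is universally Baire.
\end{lemma}
\begin{proof}
Let $T^+$ be the tree of pairs $(c_i\res n,(i,\ldots,i))$. It projects to $Y$ in every extension. For a real $x$, possibly new, put
\[
\mathcal U_x=\{J\in\Pow(E)\cap L:x\in H(S_J)\}.
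\]
Given an ordinal $\theta$, say that $x$ is \emph{$\theta$-rejected} if one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\mathcal U_x$ is not an ultrafilter on the algebra $\Pow(E)\cap L$;
\item $\{i\}\in\mathcal U_x$ and $x\ne c_i$ for some $i\in E$;
\item there is a sequence of constructible functions $g_n:E\to\theta$ with $\{i:g_{n+1}(i)<g_n(i)\}\in\mathcal U_x$ for every $n$.
\end{enumerate}
The statements $x\in H(S_J)$, $x\notin H(S_J)$, and $x\ne c_i$ are represented by trees on $\omega\times\omega$, uniformly in $J$ and $i$. Conditions (a)--(c) arise from them by countable conjunction and by existential quantification over sequences from a fixed well-ordered set. Interleaving the witnesses gives an ordinal tree $T_\theta^-$ whose projection, in $V$ and in each generic extension, is the set of $\theta$-rejected reals. No $c_i$ is rejected, because $\mathcal U_{c_i}$ is the principal ultrafilter at $i$.

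Let $x\notin Y$ be a real in a generic extension, and suppose that (a) and (b) fail. Then $\mathcal U_x$ is an ultrafilter containing no singleton. In the ZFC model $L[\mathcal U_x]$, form the ultrapower of $L$ by $\mathcal U_x$, using the constructible functions on $E$. If it were well-founded, it would give an elementary embedding $L\to L$ whose range omits the element represented by the identity function. Then $0^\#$ would exist. So the ultrapower has a descending sequence of ordinals, and (c) holds for some $\theta$.

Fix a forcing $\mathbb P$. In each $\mathbb P$-extension, Replacement gives one $\theta$ that works for all reals outside $Y$. The conditions which force this for a particular $\theta$ are therefore dense. Take the least such $\theta$ for each of these conditions, and let $\theta^*$ be the supremum. Then $(T^+,T^-_{\theta^*})$ is a $\mathbb P$-covering pair for $Y$.
\end{proof}

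\subsection{The symmetric extension}

Work in $L$. Let $\mu=\kappa^+$ and $\mathcal J=[\mu]^{\le\kappa}$. We add reals $c_i$ for $i<\mu$, and sets $S_J$ for $J\in\mathcal J$, by a variant of the almost disjoint coding used to force $Q$-sets; compare \cite{FM}.

A condition $p\in\mathbb Q$ consists of a height $m^p<\omega$, finite sets $F^p\subseteq\mu$ and $\mathcal F^p\subseteq\mathcal J$ of \emph{coordinates}, and values
\[
c_i^p\in2^{m^p}\quad(i\in F^p),\qquad S_J^p\subseteq2^{\le m^p}\quad(J\in\mathcal F^p).
\]
We put $q\le p$ if $m^q\ge m^p$, every coordinate of $p$ is a coordinate of $q$, on these coordinates $c_i^q\res m^p=c_i^p$ and $S_J^q\cap2^{\le m^p}=S_J^p$, and the following hold whenever $m^p<k\le m^q$:
\begin{enumerate}[label=(Q\arabic*)]
\item $\bigcup_{J\in\mathcal F^p}S_J^q$ contains at most one node of length $k$;
\item $c_i^q\res k\notin S_J^q$ for all $J\in\mathcal F^p$ and $i\in F^p\setminus J$.
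\end{enumerate}
This is a partial order. New coordinates can be added freely, and the height can be raised without adding nodes to any $S_J$. Two conditions of equal height which agree on their common coordinates are compatible, since their union extends both. By the $\Delta$-system lemma, $\mathbb Q$ is ccc.

Let $G$ be generic over $L$, and let $c_i$ and $S_J$ be the unions of their approximations in $G$. Then
\begin{equation}\label{eq:code}
c_i\in H(S_J)\quad\Longleftrightarrow\quad i\in J.
\end{equation}
The forward direction follows from (Q2). For the converse, take a condition with coordinates $i$ and $J$, where $i\in J$. Append $0$ to $c_i$ and $1$ to all the other $c_{i'}$, and put the new value of $c_i$ into $S_J$. This is an extension, so density gives $c_i\in H(S_J)$. In particular the $c_i$ are distinct.

A permutation $\pi$ of $\mu$ acts on $\mathbb Q$ by renaming $i$ as $\pi(i)$ and $J$ as $\pi[J]$. For $E\in\mathcal J$, let $\fix(E)$ be the group of permutations fixing $E$ pointwise. Let $N\subseteq L[G]$ be the symmetric extension given by the normal filter which these groups generate. A name is \emph{supported by $E$} if it is hereditarily symmetric and fixed by $\fix(E)$. The model $N$ satisfies ZF and has the cardinals of $L$. It contains
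\[
A=\{c_i:i<\mu\},
\]
and for each $E\in\mathcal J$ it contains the families $(c_i)_{i\in E}$ and $(S_J)_{J\in\Pow(E)\cap L}$.

The \emph{$E$-coordinates} are the points $i\in E$ and the sets $J\subseteq E$. Let $p\res E$ be the result of deleting all other coordinates from $p$. Then $p\le p\res E$, and $\fix(E)$ fixes $p\res E$.

\begin{lemma}[Moving coordinates]\label{lem:move}
Let $E,E_1,E'\in\mathcal J$, with $E\subseteq E'$ and $|E'\setminus E|=\kappa$, and let $p,r\in\mathbb Q$. There is $\pi\in\fix(E)$ such that $\pi[E_1]\subseteq E'$ and all common coordinates of $p$ and $\pi r$ are $E$-coordinates.
\end{lemma}
\begin{proof}
Choose a finite $P\subseteq\mu\setminus E$ which contains $F^p\setminus E$ and meets every $J\in\mathcal F^p$ with $J\not\subseteq E$. The set $(E_1\cup F^r\cup\bigcup\mathcal F^r)\setminus E$ has size at most $\kappa$, so some $\pi\in\fix(E)$ maps it into $E'\setminus(E\cup P)$. Then $F^{\pi r}$ and all members of $\mathcal F^{\pi r}$ are disjoint from $P$.
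\end{proof}

The verification of the choice principles uses standard methods; see \cite[Chapter 8]{JechAC} and \cite{Kar}.

\begin{lemma}[Choice in the extension]\label{lem:choice}
The model $N$ is closed under $\kappa$-sequences in $L[G]$, and it satisfies $\DC_\kappa$ and $\ACWO$.
\end{lemma}
\begin{proof}
Let $W_{E,\beta}$ be the set of values of the names in $L_\beta$ which are supported by $E$. A constructible enumeration of these names gives a name, supported by $E$, for an enumeration of $W_{E,\beta}$. So $W_{E,\beta}$ is well-orderable in $N$.

A $\kappa$-sequence of ordinals has a name built from $\kappa$ countable antichains. All coordinates occurring in it are $E$-coordinates for a single $E\in\mathcal J$, so the sequence is in $N$. Since $\mu$ is regular in $L[G]$, any $\kappa$-sequence from $N$ has its range in some $W_{E,\beta}$. It is then coded in $N$ by a $\kappa$-sequence of ordinals. This proves closure, and $\DC_\kappa$ follows from choice in $L[G]$.

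Let $\dot g$, supported by $E$, name a sequence $(X_\gamma)_{\gamma<\lambda}$ of nonempty sets. Fix $E'\in\mathcal J$ with $E\subseteq E'$ and $|E'\setminus E|=\kappa$. Given $\gamma$, take a name $\dot x$ with a support $E_1$, and $p\in G$ forcing $\dot x\in\dot g(\check\gamma)$. For any $q\le p$, apply Lemma~\ref{lem:move} to the pair $q,q$. The conditions $q$ and $\pi q$ have equal height and agree on their common coordinates, so they are compatible. Moreover, $\pi q$ forces $\pi\dot x\in\dot g(\check\gamma)$, and $\pi\dot x$ is supported by $E'$. By density, $X_\gamma$ has an element with a name supported by $E'$. For large $\beta$, the well-orderable set $W_{E',\beta}$ thus meets every $X_\gamma$.
\end{proof}

\begin{lemma}[Capturing a well-ordered set]\label{lem:capture}
In $N$, every well-orderable subset of $2^\omega$ is contained in $H(S_J)$ for some $J\in\mathcal J$.
\end{lemma}
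\begin{proof}
Let $\dot g$, supported by $E$, name an enumeration of the set by ordinals. Choose $J\in\mathcal J$ with $E\subsetneq J$. Suppose that $p$ forces $\dot g(\check\gamma)\in2^\omega$ and that $J\in\mathcal F^p$. Put $k=m^p+1$. We find $q\le p$ forcing $\dot g(\check\gamma)\res k\in\dot S_J$. Since heights can be raised at will, the lemma follows by density.

First raise the height of $p$ to $k$ without adding any nodes. Then extend to a condition $r$ forcing $\dot g(\check\gamma)\res k=u$ for some $u\in2^k$. Apply Lemma~\ref{lem:move} and replace $r$ by $\pi r$. The new $r$ forces the same equation, it extends $p\res E$, and its common coordinates with $p$ are exactly those of $p\res E$. For $K\in\mathcal F^{p\res E}$, the set $S_K^r$ has no node of length $k$.

Let $q$ have height $m^r$ and the coordinates of both $p$ and $r$. On the coordinates of $r$ it agrees with $r$. Put $S_J^q=S_J^p\cup\{u\}$, and put $S_K^q=S_K^p$ for the other $K\in\mathcal F^p$ with $K\not\subseteq E$. The set $\bigcup_{K\in\mathcal F^p}S_K^q$ has only the node $u$ at length $k$. It has at most one node of each greater length, because $r\le p\res E$. For $i\in F^p\setminus E$ we can therefore extend $c_i^p$ one bit at a time, avoiding all these new nodes. This defines $c_i^q$.

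We have $q\le r$ because the heights are equal. For $q\le p$, we have checked (Q1), and also (Q2) for $i\notin E$. Let $i\in F^p\cap E$ and $K\in\mathcal F^p$. If $K\subseteq E$, then (Q2) follows from $r\le p\res E$. If $K=J$, there is no requirement, since $i\in J$. The remaining sets $S_K$ received no new nodes. Thus $q$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wo}]
No condition in a forcing of $N$ forces that $0^\#$ exists. Otherwise, a filter through that condition which is generic over $L[G]$ would put $0^\#$ into a set-generic extension of $L$. By \eqref{eq:code} and Lemma~\ref{lem:Q}, each set $A\cap H(S_J)=\{c_i:i\in J\}$ is therefore universally Baire in $N$. Lemmas~\ref{lem:small} and~\ref{lem:capture} show that, in $N$, the set $A$ is Baire on every space with a well-orderable $\pi$-base.

Suppose that $A=p[T]$ in $N$ for an ordinal tree $T$. By Lemma~\ref{lem:choice} the same equality holds in $L[G]$. The set $2^\omega\cap L[T]$ is well-orderable in $N$, so it is contained in some $H(S_J)$. Hence $c_i\notin L[T]$ for $i\notin J$. Mansfield's theorem states that if $p[T]\not\subseteq L[T]$, then $p[T]$ contains a nonempty perfect set \cite[Chapter 25]{Jech}. Let $P\subseteq A$ be such a set in $L[G]$. A countable dense subset of $P$ is countable in $N$, so it is contained in some $H(S_{J'})$. Then $P\cap H(S_{J'})$ is a dense $G_\delta$ subset of $P$, and has size $2^{\aleph_0}\ge\mu$ in $L[G]$. But $A\cap H(S_{J'})$ has size at most $\kappa$, a contradiction.
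\end{proof}

\section{Sharpness of the Hartogs bound}

The set for Theorem~\ref{thm:sharp} is a Sierpi\'nski set of random reals. A second sequence of random reals prevents its complement from being Suslin. A collapse of Feferman--Levy type fixes the Hartogs ordinal.

\subsection{The model}

In $L$, let $\mu=\kappa^+$, let $\lambda_\nu=\mu^{+\nu}$ for $\nu<\mu$, and let $\lambda=\sup_{\nu<\mu}\lambda_\nu$. Let $\mathbb C$ consist of the partial functions $p$ on $\mu\times\mu$ of size at most $\kappa$ with $p(\nu,j)<\lambda_\nu$. It adds surjections $g_\nu:\mu\to\lambda_\nu$. Let $\mathbb M$ be the measure algebra adding two sequences $r=(r_\xi)_{\xi<\mu}$ and $s=(s_\xi)_{\xi<\mu}$ of random elements of $2^\omega$. Force with $\mathbb C\times\mathbb M$, and put
\[
M=L[g,r,s],\qquad M_\nu=L[g\res\nu,r,s\res\nu],\qquad \mathcal S=\bigcup_{\nu<\mu}\Pow(\lambda)^{M_\nu},\qquad N=L(\mathcal S).
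\]
Then $N$ is a model of ZF containing every $M_\nu$. There is a surjection $\Phi:\mathrm{Ord}\times\mathcal S\to N$ definable in $N$ from $\mathcal S$.

\begin{lemma}[Short sequences]\label{lem:short}
Every $\kappa$-sequence of ordinals in $M$ lies in $L[r\res E,s\res E]$ for some $E\in([\mu]^{\le\kappa})^L$. For an $\omega$-sequence, $E$ can be taken countable in $L$, and the range is covered by a set which is countable in $L$. The reals of $M_\nu$ lie in $L[r,s\res\nu]$. The model $N$ is closed under $\kappa$-sequences in $M$.
\end{lemma}
\begin{proof}
The algebra $\mathbb M$ is ccc in $L[g]$, since it carries a strictly positive finitely additive measure. So a name in $L[g]$ for a $\kappa$-sequence of ordinals is given by $\kappa$ countable antichains labelled by ordinals. As $\mathbb C$ adds no $\kappa$-sequences to $L$, this name is in $L$. Each condition in it depends on countably many coordinates. The first two assertions follow, and the third is proved in the same way over $L[g\res\nu]$.

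In particular, cardinals up to $\mu$ are preserved and $\mu$ is regular in $M$. Consider a sequence $(\Phi(\gamma_j,b_j))_{j<\kappa}$ in $M$. All the $b_j$ lie in one $M_\nu$. Let $\delta_j$ be the position of $b_j$ in a well-order of $\Pow(\lambda)^{M_\nu}$ belonging to $M_\nu$. The sequence $(\gamma_j,\delta_j)_{j<\kappa}$ is in $N$ by the first assertion, and hence so is the given sequence.
\end{proof}

\begin{lemma}[Long sequences]\label{lem:long}
Every set of ordinals in $N$ belongs to some $M_\nu$. In $N$ we have $\lambda=\kappa^{++}$, and $\lambda$ does not inject into $\Pow(\Pow(\kappa))$.
\end{lemma}
\begin{proof}
The model $M$ is a generic extension of $M_\nu$ by $\mathbb C^\nu\times\mathbb M^\nu$. Here $\mathbb C^\nu$ is the part of $\mathbb C$ with first coordinate at least $\nu$, and $\mathbb M^\nu$ is the measure algebra of $L[r,s\res\nu]$ adding the $s_\xi$ for $\xi\ge\nu$. Constructible permutations of the coordinate $j$ witness the weak homogeneity of $\mathbb C^\nu$. By the zero--one law, changes of finitely many bits do the same for $\mathbb M^\nu$. Applying these automorphisms to the generic changes none of the models $M_{\nu'}$, so it does not change $\mathcal S$. Thus statements about $\mathcal S$ and members of $M_\nu$ are decided by the trivial condition. If $\Phi(\gamma,b)$ is a set of ordinals and $b\in M_\nu$, it follows that $\Phi(\gamma,b)\in M_\nu$.

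Each $M_\nu$ is an extension of $L$ by a forcing of size less than $\lambda$, so $\lambda$ is a strong limit cardinal there. Hence $\lambda$ is a cardinal in $N$. Each $\lambda_\nu$ has size $\mu$ in $N$, so $\lambda=(\kappa^{++})^N$.

Suppose that $(B_\gamma)_{\gamma<\lambda}\in N$ is a sequence of distinct subsets of $\Pow(\kappa)$. It is definable from $\mathcal S$ and parameters in some $M_\nu$. Let $\dot B_\gamma$ be the names given by this definition. Let $\mathcal N$ be the set of nice $\mathbb M^\nu$-names in $L[r,s\res\nu]$ for subsets of $\kappa$. By Lemma~\ref{lem:short}, every subset of $\kappa$ in $M$ is the value of such a name. In $M_\nu$ define
\[
R_\gamma=\{(m,\tau)\in\mathbb M^\nu\times\mathcal N:(1,m)\Vdash\tau\in\dot B_\gamma\}.
\]
The automorphisms of $\mathbb C^\nu$ fix $\tau$. So if $(p,m)$ forces $\tau\in\dot B_\gamma$, then $(1,m)$ does too. Consequently $B_\gamma$ consists of the values of those $\tau$ for which $(m,\tau)\in R_\gamma$ for some $m$ in the generic filter. The map $\gamma\mapsto R_\gamma$ is therefore injective. This is impossible in $M_\nu$, where $\lambda$ is a strong limit and $\mathbb M^\nu\times\mathcal N$ has size less than $\lambda$.
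\end{proof}

\subsection{The Sierpi\'nski set}

Put $A=\{r_\xi:\xi<\omega_1\}$, and $A_\delta=\{r_\xi:\xi<\delta\}$ for $\delta<\omega_1$. A Borel subset of $2^\omega$ in $M$ has a code in $L[r\res E,s\res E]$ for a countable $E\in L$. If $\delta<\omega_1$ lies above $E\cap\omega_1$, then $(r_\xi)_{\delta\le\xi<\omega_1}$ is a random sequence over this model. It follows that $A$ has countable intersection with each null set, and meets each closed set of positive measure.

\begin{lemma}[No tree for the complement]\label{lem:notree}
In $N$, the set $\R\setminus A$ is not Suslin.
\end{lemma}
\begin{proof}
Suppose that $\R\setminus A=p[T]$. By Lemma~\ref{lem:long}, $T\in M_\nu$ for some $\nu$. There is a branch $(s_\nu,w)$ of $T$, and the range of $w$ is covered by a set countable in $L$. Restricting $T$ to this set gives an analytic set $B\subseteq2^\omega\setminus A$ with $s_\nu\in B$. It has a real code in $M_\nu$, and hence in $W=L[r,s\res\nu]$.

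Since $A\subseteq W$, the model $W$ sees that $B$ has no closed subset of positive measure. Analytic sets are measurable, so in $W$ the set $B$ is contained in a Borel null set. This inclusion is $\Pi^1_1$ and persists to $M$. But $s_\nu$ is random over $W$, a contradiction.
\end{proof}

\begin{lemma}[Locally small tests]\label{lem:local}
In $N$, the set $A$ is Baire on every space $X$ in which each nonempty open set contains a nonempty open set with a $\pi$-base of size at most $\kappa$.
\end{lemma}
\begin{proof}
Work in $N$, and let $f:X\to2^\omega$ be continuous. Put
\[
U=\bigcup_{a\in A}\intt f^{-1}[\{a\}],\qquad Y=f^{-1}[A]\setminus U,\qquad Y_\delta=f^{-1}[A_\delta]\setminus U.
\]
It suffices to show that $Y$ is meager. For $a\in A$ the set $f^{-1}[\{a\}]\setminus U$ is nowhere dense. Since $\omega_1=\omega_1^L$, the least constructible enumeration of $\delta$ specifies a sequence of nowhere dense sets covering $Y_\delta$.

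For $\xi<\mu$, let $Q_\xi$ be the set of finite modifications of $r_\xi$. Its natural enumeration specifies open sets $V_{\xi,n}\supseteq Q_\xi$ of measure at most $2^{-n}$. Let $\delta(\xi)<\omega_1$ be least with $A\cap\bigcap_nV_{\xi,n}\subseteq A_{\delta(\xi)}$. For $\xi<\mu$ and $\delta<\omega_1$ define the open sets
\[
W_\xi=\intt\bigcap_n\cl f^{-1}[V_{\xi,n}],\qquad W'_\delta=X\setminus\cl(Y\setminus Y_\delta).
\]
The sets $W_\xi\setminus f^{-1}[V_{\xi,n}]$ are nowhere dense, and
\begin{equation}\label{eq:pieces}
Y\cap W_\xi\subseteq Y_{\delta(\xi)}\cup\bigcup_n\bigl(W_\xi\setminus f^{-1}[V_{\xi,n}]\bigr),\qquad Y\cap W'_\delta\subseteq Y_\delta.
\end{equation}

We claim that the $W_\xi$ and $W'_\delta$ have dense union. Let $O$ be a nonempty open set with a $\pi$-base $(B_j)_{j<\kappa}$, and let $K_j=\cl f[B_j]$. If some $K_j$ is null, then $A\cap K_j\subseteq A_\delta$ for some $\delta$, and $B_j\subseteq W'_\delta$. Otherwise, use Lemma~\ref{lem:short} to find $\xi<\mu$ such that $r_\xi$ is random over a model containing codes for all the $K_j$. The finite modifications of points of $K_j$ form a set of measure one, so $Q_\xi$ meets $K_j$. Thus every $V_{\xi,n}$ meets every $f[B_j]$, and $O\subseteq W_\xi$. This proves the claim.

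List the sets $W_\xi$ and $W'_\delta$ in one well-ordered sequence $(O_\beta)$. By \eqref{eq:pieces} we have a family of nowhere dense sets $F_{\beta,n}$ with $Y\cap O_\beta\subseteq\bigcup_nF_{\beta,n}$. The open sets $O_\beta^*=O_\beta\setminus\cl\bigcup_{\beta'<\beta}O_{\beta'}$ are pairwise disjoint and have dense union. Hence $F_n=\bigcup_\beta(F_{\beta,n}\cap O^*_\beta)$ is nowhere dense for each $n$. These sets, together with the nowhere dense set $X\setminus\bigcup_\beta O^*_\beta$, cover $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Lemma~\ref{lem:short} gives $\DC_\kappa$ and the preservation of cardinals up to $\mu$. Let $|\mathbb P|\le\kappa$ in $N$. The sequence $r$ shows that $\mu<\eta(\mathbb P)$, and Lemma~\ref{lem:long} shows that $\eta(\mathbb P)\le\lambda=\mu^+$. This is (a). Part (b) follows from Lemmas~\ref{lem:notree} and~\ref{lem:local}.
\end{proof}

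\section{Consequences and other alphabets}

\begin{corollary}[The classical test classes]\label{cor:classes}
In ZF, a set of reals is universally Baire if and only if it is Baire on all spaces in any one of the following classes: topological spaces, Hausdorff spaces, spaces with a regular open base, \v Cech-complete spaces, metrizable spaces, completely metrizable spaces, linearly ordered spaces.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} it is enough that each class contains $X=\Pow(\kappa)\times\kappa^\omega$. The first-difference metric is complete, and the cylinders are clopen. Also $X$ is a $G_\delta$ subset of the compact Hausdorff space $\Pow(\kappa)_\infty\times(\kappa_\infty)^\omega$, so it is \v Cech-complete.

For the last class, give $\kappa$ a linear order without endpoints, order $\Pow(\kappa)$ lexicographically using the usual well-order of $\kappa$, and give $X$ the resulting lexicographic order. Cylinders are convex and have no endpoints, so they are open in the order topology. Conversely, a strict inequality is decided by finitely many coordinates, so open rays are open in the product topology.
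\end{proof}

Theorem~\ref{thm:sharp} rules out a level-by-level equivalence of (ii) and (v) in Theorem~\ref{thm:main}. The equivalence does hold below suitable limits.

\begin{corollary}[Tests below a strong limit]
Let $\lambda$ be an uncountable cardinal with $h(\Pow(\Pow(\kappa)))<\lambda$ for all $\kappa<\lambda$. Then $A\subseteq\R$ is $\mathbb P$-Baire for all well-orderable $\mathbb P$ of size less than $\lambda$ if and only if it is Baire on $\Pow(\kappa)\times\kappa^\omega$ for all infinite cardinals $\kappa<\lambda$.
\end{corollary}
\begin{proof}
The proof of (ii)$\Rightarrow$(v) keeps $\kappa$ fixed. The proof of (v)$\Rightarrow$(i) uses only $\kappa=\eta(\mathbb P)$, which is below $\lambda$.
\end{proof}

Finally, the alphabet need not be well-orderable. The next result applies, for example, to payoff sets of games on reals.

\begin{corollary}[Arbitrary alphabets]\label{cor:Z}
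In ZF, let $Z$ be a nonempty discrete set and let $A\subseteq Z^\omega$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item All continuous preimages of $A$ have the Baire property.
\item All continuous preimages of $A$ in completely ultrametrizable spaces have the Baire property.
\item For every forcing $\mathbb P$ there is a $\mathbb P$-covering pair for $A$.
\end{enumerate}
If $Z$ is well-orderable or DC holds, the two projections in (iii) are complementary in every $\mathbb P$-extension.
\end{corollary}
\begin{proof}
The last assertion and (iii)$\Rightarrow$(i) were proved in Section~2, and (i)$\Rightarrow$(ii) is trivial. Assume (ii), fix $\mathbb P$, and form $D$ as in Section~3. Let $X$ be the sum of the spaces $[S]$, over all trees $S$ on $Z\times h(D)$. The first-difference metric makes $X$ a complete ultrametric space. Fix a Baire decomposition $U,(F_n)$ of the preimage of $A$ under the projection $X\to Z^\omega$, and put $\Omega=(\mathbb P,Z,U,(F_n)_{n<\omega})$.

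For $u\in Z^{<\omega}$, list $D\cap\OD(\Omega,u)$ in its canonical order as $(c^u_\xi)_{\xi<\gamma_u}$. Then $\gamma_u<h(D)$, and the whole family of lists is definable from $\Omega$. Build $S$ recursively, starting with $a_\varnothing=1$. Given $(u,s)\in S$, $z\in Z$, and $\xi<\gamma_u$, admit $(u\cat z,s\cat\xi)$ exactly when
\[
a_{(u,s)}\wedge c_\xi^u\wedge d_{u\cat z}>0,
\]
and label it by this element. Property (S1) is immediate. An element $b$ as in (S2) equals some $c_\xi^u$, and it is compatible with some $d_{u\cat z}$ because $b\le d_u$. So we have an $\Omega$-scheme. The restriction of the decomposition to the summand $[S]$ is in $\OD(\Omega)$, and Lemma~\ref{lem:scheme} gives (iii).
\end{proof}

\begin{remark}[The role of $L$]
In Section~4, constructibility is essential only for Lemma~\ref{lem:Q}. When $\kappa=\omega$, the sets $A\cap H(S_J)$ are countable, so that lemma is unnecessary. Thus every model of ZFC has a symmetric extension satisfying $\DC+\ACWO$ in which a non-Suslin set is Baire on all the spaces $\lambda^\omega$.
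\end{remark}

\begin{remark}[What is not claimed]
The bound $\eta(\mathbb P)$ is optimal in the sense that it is attained in the models of Theorem~\ref{thm:sharp}. Under choice, smaller tests suffice. We have not determined whether the projections in Corollary~\ref{cor:Z} can be kept disjoint in the extension when $Z$ is not well-orderable and DC fails.
\end{remark}

\begin{thebibliography}{9}

\bibitem{EP} M. Elekes and M. P\'alfy, \emph{On various notions of universally Baire sets and reflection of non-Baire property in Cantor sets}, arXiv:2610.36265.

\bibitem{FMW} Q. Feng, M. Magidor, and H. Woodin, \emph{Universally Baire sets of reals}, in Set Theory of the Continuum, Springer, New York, 1992, 203--242.

\bibitem{FM} W. G. Fleissner and A. W. Miller, \emph{On $Q$ sets}, Proc. Amer. Math. Soc. 78 (1980), 280--284.

\bibitem{FK} R. Frankiewicz and K. Kunen, \emph{Solution of Kuratowski's problem on function having the Baire property, I}, Fund. Math. 128 (1987), 171--180.

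\bibitem{Guo} Z. Guo, \emph{A topological characterization of universally Baire sets in ZF}, arXiv:2611.38090.

\bibitem{JechAC} T. Jech, \emph{The Axiom of Choice}, North-Holland, Amsterdam, 1973.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, Berlin, 2003.

\bibitem{Kar} A. Karagila, \emph{Preserving dependent choice}, Bull. Pol. Acad. Sci. Math. 67 (2019), 19--29; arXiv:1810.11301.

\bibitem{LSW} P. B. Larson, G. Sargsyan, and T. M. Wilson, \emph{A model of the Axiom of Determinacy in which every set of reals is universally Baire}, arXiv:2502.20510.

\end{thebibliography}

\end{document}
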